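\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ai}{\ensuremath{A_\infty}}
\newcommand{\gf}{\Bbbk}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Solutions to the quantum master equation through Connes' periodicity operator}
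\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when a cyclic $\ai$-algebra with an odd inner product extends to a quantum $\ai$-algebra. For an arbitrary algebra we prove that, modulo the parameter $\nu$, every obstruction after the first is annihilated by an explicit power of Connes' periodicity operator, applied to all of its tensor factors. When this operator is injective, all the obstructions vanish modulo $\nu$ and we classify the solutions. For a smooth unital algebra we show that the first obstruction is the only one: a quantum $\ai$-structure exists if and only if the Hodge-to-de Rham spectral sequence degenerates and the Chern character of the unit is zero. As an application, we lift the classes defined by objects of odd Calabi--Yau categories with degenerate spectral sequence to Kontsevich's compactification of the moduli space of curves.
\end{abstract}
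\maketitle

\section{Introduction} \label{sec_intro}

In this paper we take up the problem, studied by Hamilton in \cite{ham}, of extending a cyclic $\ai$-algebra $A$ to a solution of the noncommutative quantum master equation. The equation has two versions. Its solutions in the differential graded Lie algebra $\Lambda_{\gamma,\nu}$ are the quantum $\ai$-structures. A solution in the quotient $\Lambda_\gamma$, where $\nu=0$, already suffices to lift the classes that Kontsevich \cite{kontfeynman} attaches to $A$ from the open moduli space of curves to the compactification of \cite{kontairy}. Hamilton showed that the extension meets an infinite sequence of obstructions, lying in symmetric powers of the cyclic cohomology $HC^\bullet(A)$. He deduced that an extension exists when the odd part of $HC^\bullet(A)$ is zero \cite[Theorem 5.1, Corollary 5.3]{ham}. This criterion makes the obstruction groups vanish, and it fails for the Ext algebra of a generator on any Calabi--Yau variety of odd dimension.

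We locate the obstructions inside these groups. Let $S$ be Connes' periodicity operator, and let $o_{g,m}$ be the part of an obstruction in $\Lambda_\gamma$ that has genus $g$ and consists of $m$ cyclic words. Theorem \ref{thm_torsion} states, with no hypothesis on $A$, that
\[ \big(S^{3g-3+2m}\big)^{\otimes m}[o_{g,m}]=0 \qquad\text{whenever } 2g+m\geq 3. \]
The first obstruction $o_{0,2}$ satisfies a different relation. It follows that if $S$ is injective, then every partial solution in $\Lambda_\gamma$ extends (Theorem \ref{thm_exist}), and we then determine all the solutions up to equivalence (Theorem \ref{thm_classify}). For unital $A$, injectivity of $S$ means that the Hodge-to-de Rham spectral sequence degenerates. If moreover the Chern character of the unit vanishes, we obtain a solution in $\Lambda_{\gamma,\nu}$. For smooth algebras these conditions are also necessary, and each is equivalent to the vanishing of the corresponding first obstruction (Theorem \ref{thm_smooth}). This settles the existence problem for smooth, strictly unital algebras.

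The closest earlier result that we know is due to Ulmer \cite[Theorem C]{ulmer2}; see also \cite{ulmer3}. He constructs a quantum $\ai$-structure on the endomorphisms of an object with exact Chern character in a smooth cyclic category with a splitting of the Hodge filtration. His theorem is conditional on the existence of a solution to an open-closed master equation, his Assumption $(*)$, which is there deferred to work in preparation of Amorim and Tu. The idea that degeneration and a vanishing Chern character should suffice is thus taken from \cite{ulmer2}. Corollary \ref{cor_objects} gives the existence statement without Assumption $(*)$, the Chern character being taken in negative cyclic homology. The formula above, the extension of every partial solution, the classification and the converse are not part of that statement, and the first three need neither smoothness nor a unit.

Several ingredients of the proof are borrowed. The description of the master equation by stable ribbon graphs is due to Barannikov \cite{baran} and Hamilton \cite{hamncg}. Ribbon graphs act on cyclic words as in Merkulov--Willwacher \cite{mw}. Graphs with marked boundaries, and the graph which gives the Mukai pairing, come from the study of field theories on Hochschild complexes \cite{ct,costello,ks,ww}. That degeneration removes obstructions is the principle behind the Bogomolov--Tian--Todorov theorem, proved for classical deformations of smooth cyclic $\ai$-algebras by Tu \cite{tu}; see also \cite{kkp}, and \cite{pridham} for the use of periodic cyclic homology to annihilate obstructions. Our proof rests on the observation that the universal obstruction lies in an acyclic complex of marked stable ribbon graphs.

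Section \ref{sec_noncomm} sets up the master equation and a chain model for $S$. In Section \ref{sec_graphs} we construct the graph complex and prove that it is acyclic. Section \ref{sec_obs} applies this to the obstructions, and Section \ref{sec_smooth} proves the converse for smooth algebras. Section \ref{sec_examples} treats objects of Calabi--Yau categories.

\subsection*{Notation and conventions}

The ground field $\gf$ has characteristic zero. Vector spaces are $\mathbb{Z}/2\mathbb{Z}$-graded and the Koszul sign rule is always in force. Inner products are odd, as in Sections 2--5 of \cite{ham}; we do not treat even ones. Spaces of words and their tensor products are completed, and functionals on them are continuous. They are thus duals of ordinary vector spaces, so the K\"unneth formula holds. A sum over combinatorial objects means the sum over their isomorphism classes, each term divided by the order of its automorphism group. When the objects are built over a fixed graph, isomorphisms must induce the identity on that graph.

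\section{Noncommutative geometry} \label{sec_noncomm}

In this section we recall the master equation and describe the periodicity operator. For the sake of Section \ref{sec_examples} we allow categories with a finite set $O$ of objects, as in \cite{ulmer1}. The setting of \cite{ham} is that of a single object.

\subsection{The master equation}

Let $V=\bigoplus_{X,Y\in O}V_{XY}$ be finite-dimensional and put $U=V^*$. We call the elements of $U_{XY}$ \emph{letters} and regard them as arrows from $X$ to $Y$. Let $\omega$ be a nondegenerate odd symmetric form on $U$ which pairs $U_{XY}$ with $U_{YX}$. Choose a basis of even letters $\eta_i$ and odd letters $\xi_i$ with $\omega(\eta_i,\xi_j)=\delta_{ij}$. Then
\begin{equation} \label{eqn_snake}
w:=\sum_i(\xi_i\otimes\eta_i-\eta_i\otimes\xi_i) \qquad\text{satisfies}\qquad (1\otimes\omega)(w\otimes a)=-a.
\end{equation}

Let $\hh$ be the space of cyclic words, that is, of closed paths modulo rotation. It contains an even empty word $\nu_X$ for each object $X$. Put
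\[ \mathfrak{l}:=\prod_{g\geq 0,\ m\geq 1}\gamma^g\Sym^m\hh, \]
and say that the factor indexed by $(g,m)$ has \emph{order} $2g+m-1$. Two letters $a,b$ are contracted by the rules
\[ (a\alpha b\beta)\mapsto\pm\omega(a,b)(\alpha)(\beta), \qquad (a\alpha)(b\beta)\mapsto\pm\omega(a,b)(\alpha\beta), \]
with the Koszul sign of the rearrangement into $ab\alpha\beta$. Let $\Delta$ and $\delta$ be the sums of all contractions of the first and second kind, respectively, and put $d=\Delta+\gamma\delta$. Let $\{y,y'\}$ be the sum of all contractions of a letter of $y$ with a letter of $y'$. This makes $\mathfrak{l}$ a differential graded Lie algebra with an odd bracket \cite{hamncg,ulmer1}. The bracket adds orders, and $d$ raises the order by one. The overall sign of $\Delta$ is immaterial, since it is reversed by rescaling each factor by $(-1)^{g+m-1}$.

The Lie algebra $\Lambda_{\gamma,\nu}$ is obtained from $\mathfrak{l}$ by dividing out the terms with no letters and discarding the summand $U\subset\hh$ in order zero. Its quotient by all the $\nu_X$ is $\Lambda_\gamma$.

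\begin{defi}
A \emph{cyclic $\ai$-category} $A$ is given by an even element $h\in\hh$, consisting of words of length at least two, with $\{h,h\}=0$. We say that $A$ \emph{extends} in $\Lambda_{\gamma,\nu}$ or $\Lambda_\gamma$ if that Lie algebra contains an even element $x$ whose part of order zero is $h$ and for which
\[ \EE(x):=dx+\tfrac12\{x,x\}=0. \]
The cohomology of $\{h,-\}$ on the nonempty words is denoted by $HC^\bullet(A)$.
\end{defi}

Let $h_k\in U^{\otimes k}$ be the sum of the $k$ rotations of the part of $h$ of length $k$. The operator $\{h,-\}$ is induced by the odd derivation $a\mapsto\sum_k(\omega\otimes 1)(a\otimes h_k)$ of the path algebra, for which we use the same notation.

We call $A$ \emph{strictly unital} if there are nonzero odd elements $\one_X\in V_{XX}$ such that the odd functional $\ev\colon U\to\gf$ of evaluation at $\sum_X\one_X$ satisfies
\begin{equation} \label{eqn_unit}
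(\ev\otimes 1)h_3=w, \qquad (\ev\otimes 1)h_k=0 \quad (k\neq 3).
\end{equation}
In that case let $b$ and $B$ be the Hochschild and Connes differentials on normalised Hochschild chains \cite{loday,sheridan}. Negative cyclic homology $HC^-_\bullet(A)$ is the homology of $b+uB$ on power series in $u$. We write $\ch(X)\in HC^-_\bullet(A)$ for the class of $\one_X$. We say that $A$ has the \emph{degeneration property} if $HC^-_\bullet(A)\to HH_\bullet(A)$ is onto. Equivalently, $u$ acts injectively on $HC^-_\bullet(A)$; equivalently, the Hodge-to-de Rham spectral sequence degenerates at $HH_\bullet(A)$.

\subsection{The periodicity operator}

We treat two cases in parallel. The first governs $\Lambda_\gamma$ and the second governs $\Lambda_{\gamma,\nu}$. In each there is an alphabet $U^+=U'\oplus\bigoplus_X\gf\eps_X$, where $\eps_X$ is an odd loop at $X$, with $\ev(U')=0$ and $\ev(\eps_X)=1$. We write $\eps=\sum_X\eps_X$.

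\smallskip
\noindent\textbf{Case I.} Here $A$ is arbitrary. We put $U'=U$, adjoin new letters $\eps_X$ lying in the kernel of $\omega$, and set $h^+=h+(\eps w)$.

\smallskip
\noindent\textbf{Case II.} Here $A$ is strictly unital and every $U_{XY}$ has superdimension zero. The latter condition is automatic for one object, as $\omega$ is odd. We put $U^+=U$ and $h^+=h$, let $U'$ be the annihilator of the $\one_X$, and choose the $\eps_X$.

\smallskip
In both cases $h^+$ satisfies \eqref{eqn_unit}. Hence, modulo nonempty paths in $U'$,
\begin{equation} \label{eqn_Q}
\{h^+,-\}\colon\quad a\mapsto[\eps,a]\quad(a\in U'), \qquad \eps_X\mapsto 0 \ \text{ in Case I}, \qquad \eps_X\mapsto\eps_X^2 \ \text{ in Case II}.
\end{equation}
It also follows that the terms of $\Delta h^+$ which involve some $\eps_X$ are
\begin{equation} \label{eqn_euler}
\sum_{X,Y}\sdim(U_{XY})\,(\eps_X)\,\nu_Y.
\end{equation}

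\begin{defi}
The \emph{weight} of a word is the number of its letters that lie in $U'$. Let $\cc$ be the space of cyclic words in $U'$. Let $C$ be the space of cyclic words with one underlined letter in $U^+$ and all other letters in $U'$. In Case I we omit the words of weight zero from both spaces. Let $\pi$ be the projection onto $\cc$, or onto $C$, which kills all other words.

The differential on $\cc$ and $C$ is $Q=\pi\circ\{h^+,-\}$, where an underlined letter is sent to the sum of all ways to underline a letter of its image. The even map $N\colon\cc\to C$ is the sum of all ways to underline a letter. The odd map $\iota\colon C\to\cc$ is given by $\iota(\underline{a}\alpha)=\ev(a)(\alpha)$.
\end{defi}

These are familiar complexes. In Case I, $\cc$ computes $HC^\bullet(A)$ and $C$ is dual to the nonunital Hochschild complex. In Case II the projection $\pi$ is redundant in the definition of $Q$, by \eqref{eqn_Q}. There $C$ is dual to the normalised Hochschild complex, and $b$ and $B$ are the transposes of $Q$ and $N\iota$, up to sign. In both cases
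\[ QN=NQ, \qquad Q\iota=-\iota Q, \qquad \iota N=0, \]
and $Q$ does not lower the weight. We indicate weights by subscripts. As a complex $\cc=\cc_0\oplus\cc_{\geq 1}$, where $\cc_0$ is zero in Case I and is spanned by the $\nu_X$ in Case II. The map $\iota$ is onto, and its kernel $K$ has positive weight.

\begin{lemma} \label{lem_connes}
For each $k\geq 1$ the map $N\colon\cc_{\geq k}\to K_{\geq k}$ is an injective quasi-isomorphism.
\end{lemma}

\begin{proof}
Let $T$ be the space of closed paths of length $l\geq 1$ in $U'$, and let $t$ be the rotation. Then $\cc_l=T/(1-t)T$ and $C_l=T\oplus\underline{\eps}T$, and $N$ identifies $\cc_l$ with the invariants $T^t\subset T$. So the part of $K/N\cc$ of weight $l$ is $T/T^t\oplus\underline{\eps}(1-t)T$. By \eqref{eqn_Q}, the weight-preserving part of $Q$ makes this the cone of the isomorphism $1-t$. The weight filtration is complete, so $K_{\geq k}/N\cc_{\geq k}$ is acyclic.
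\end{proof}

Write $H=H(\cc)$, and let $H_{\geq k}$ be the image of $H(\cc_{\geq k})$ in $H$. Every functional vanishes on some $\cc_{\geq k}$, so $\bigcap_kH_{\geq k}=0$.

\begin{defi}
The even operator $S\colon H\to H(K)\cong H(\cc_{\geq 1})\subset H$ is the connecting map of $0\to K\to C\to\cc\to 0$. Explicitly,
\begin{equation} \label{eqn_S}
S[\iota c]=[f] \qquad\text{whenever } c\in C,\ f\in\cc_{\geq 1} \text{ and } Qc=Nf.
\end{equation}
\end{defi}

In Case I the long exact sequence is that of Connes, and $S$ is his periodicity operator on $HC^\bullet(A)$, up to normalisation.

A functional $z$ on $\cc$ is \emph{closed} if $zQ=0$. Its \emph{height} is the least $k$ such that $z$ vanishes on $H_{\geq k}$. Thus $z$ has height zero precisely when it is exact. In Case II the coefficient of $\nu_X$ is a closed functional $z_X$ of height one, and $z_X\iota=\one_X$.

\begin{lemma} \label{lem_S} \
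\begin{enumerate}
\item The kernel of $S$ is $\iota H(C)$.
\item $S(H_{\geq k})\subset H_{\geq k+1}$.
\item Let $z$ be a homogeneous closed functional vanishing on $\cc_0$. There are a functional $\tilde z$ on $C$ and a closed functional $z'$ on $\cc$, of the same parity as $z$, with
\[ \tilde zN=z, \qquad \tilde zQ=z'\iota. \]
On $H$ we have $z'=zS$. In particular, if $z$ has positive height then $z'$ has smaller height.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is exactness. For (2) we may assume $k\geq 1$. Given a cocycle $f\in\cc_{\geq k}$, let $c=\underline{\eps}\hat f$, where $\hat f$ is the rotation-invariant representative of $f$. The weight-preserving part of $Q$ preserves $\underline{\eps}T^t$, on which $\iota$ is injective. Since $\iota Qc=0$, it follows that $Qc\in K_{\geq k+1}$, and Lemma \ref{lem_connes} applies.

For (3), Lemma \ref{lem_connes} shows that $N\colon\cc_{\geq 1}\to K$ has a left inverse which is a chain map. Compose it with $z$ and extend the result from $K$ to a functional $\tilde z$ on $C$. Then $\tilde zQ$ vanishes on $K$, so it equals $z'\iota$ for a unique $z'$, which is closed. With $c$ and $f$ as in \eqref{eqn_S} we have $z'(\iota c)=\tilde z(Nf)=z(f)$.
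\end{proof}

\begin{prop} \label{prop_criterion}
Let $A$ be strictly unital.
\begin{enumerate}
\item In Case I, $S$ is injective if and only if $A$ has the degeneration property.
\item $A$ falls under Case II with $S$ injective if and only if $A$ has the degeneration property and $\ch(X)=0$ for all $X$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is standard. By Connes' sequence, $S$ is injective exactly when $B\colon HC_\bullet(A)\to HH_\bullet(A)$ is zero, and this says that all differentials of the spectral sequence vanish.

For (2), regard Hochschild chains as functionals on $C$. Suppose that $S$ is injective. By Lemma \ref{lem_S}(1), $z\iota$ is a Hochschild boundary for every closed $z$. In particular so is $\one_X$. Let $y_0$ be any chain such that $y_0Q$ factors through $\iota$. Then $y_0N$ is closed, so $y_0N\iota=-y_1Q$ for some $y_1$, and $y_1Q$ again factors through $\iota$. Continuing, we find
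\[ \Big(\sum_{i\geq 0}y_iu^i\Big)(Q+uN\iota)=y_0Q. \]
Taking $y_0Q=0$ proves degeneration, and taking $y_0Q=\one_X$ proves that $\ch(X)=0$.

Conversely, assume these two conditions. The coefficient of $\nu_Y$ in the cocycle $\Delta h$ is a cyclic cocycle, so it vanishes on the boundary $\one_X$. By \eqref{eqn_euler}, whose derivation uses only \eqref{eqn_unit}, we get $\sdim U_{XY}=0$, and Case II applies.

For closed $z$ the chain $z\iota$ is a cycle for $Q+uN\iota$. We show by induction on the height of $z$ that its class in $HC^-_\bullet(A)$ is zero. This is clear for exact $z$. Otherwise, since $[z_X\iota]=\ch(X)=0$, we may subtract a combination of the $z_X$ and assume that $z$ vanishes on $\cc_0$. Then
\[ \tilde z(Q+uN\iota)=z'\iota+u\,z\iota. \]
By induction $[z'\iota]=0$, and $u$ is injective, so $[z\iota]=0$. Setting $u=0$ shows that $\iota$ is zero on cohomology. Hence $S$ is injective.
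\end{proof}

\subsection{Partial solutions}

\begin{defi} \label{def_partial}
A \emph{partial solution of order $n$} is an even element
\[ x=h+\sum_{1\leq 2g+m-1\leq n}\gamma^gx_{g,m}, \qquad x_{g,m}\in\Sym^m\cc, \]
such that $\EE(x)$ vanishes in orders at most $n$. For $2g+m-1=n+1$, its \emph{obstruction} $o_{g,m}$ is the component of $\EE(x)$ indexed by $(g,m)$. In Case I we take $\EE(x)$ modulo the $\nu_X$.
\end{defi}

In Case I these are all the solutions up to order $n$ in $\Lambda_\gamma$. In Case II they are particular solutions up to order $n$ in $\Lambda_{\gamma,\nu}$. In both cases $o_{g,m}$ is an odd element of $\Sym^m\cc$; in Case II this uses the vanishing of \eqref{eqn_euler}. As in \cite[Theorem 5.1]{ham}, the identity $d\EE(x)+\{x,\EE(x)\}=0$ gives $Qo_{g,m}=0$. Adding a term $y$ of order $n+1$ to $x$ changes $\EE(x)$ in that order by $Qy$. So $x$ extends to order $n+1$ if and only if all its obstructions are exact. We identify $\Sym^m\cc$ with the symmetric tensors in $\cc^{\otimes m}$.

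\section{Stable ribbon graphs} \label{sec_graphs}

In this section we construct an acyclic complex of graphs whose elements can be evaluated on a partial solution. We fix a partial solution $x$ of order $n$ and a pair $(g,m)$ with $2g+m-1=n+1$. We write $x^+$ for $x$ with $h$ replaced by $h^+$.

\subsection{Graphs and their tensors}

A \emph{corolla} of type $(g',m')$ consists of a genus $g'\geq 0$ and $m'\geq 1$ oriented circles, each carrying a finite, possibly empty, set of \emph{flags}. Its order is $2g'+m'-1$. It is a \emph{disc} if its order is zero. The flags cut the circles into \emph{corners}; a circle with no flags is a single corner.

A \emph{graph} is a finite set of corollas, its vertices, joined into a connected whole by disjoint pairs of flags, its edges. The remaining flags are its \emph{legs}. Isomorphisms are bijections of vertices, circles and flags preserving this structure. Picture each corolla as a surface bounded by its circles, and each edge as a band. Their union is an oriented surface, whose genus and number of boundary components give the type of the graph. Its boundary is made up of corners and of \emph{sides} of bands, with legs between some of the corners. A \emph{colouring} assigns an object to each piece into which the legs cut this boundary.

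The contraction $\Gamma/e$ is obtained by regarding the band $e$ and the vertices it meets as one corolla. An \emph{expansion} of $\Gamma$ is a graph $\Gamma'$ with an edge $e$ and an isomorphism $\Gamma'/e\cong\Gamma$.

A coloured corolla $\tau$ with a letter at each flag spells out a product of cyclic words, which we multiply by $\gamma^{g'}$. Every $y\in\mathfrak{l}$ is uniquely the sum over $\tau$ of the elements spelt by tensors $y_\tau$, which have one factor for each flag and are compatible with isomorphisms. For a coloured graph $\Gamma$ with ordered edges $e_1,\ldots,e_p$, put
\[ Z(\Gamma)=\omega_{e_1}\cdots\omega_{e_p}\Big(\bigotimes_v x^+_v\Big), \]
where $\omega_e$ applies $\omega$ to the two factors belonging to $e$. The tensors $x^+_v$ are even and $\omega$ is odd and symmetric. Hence $Z(\Gamma)$ is alternating in the order of the edges and involves no other choice. The definitions of $d$ and the bracket say that $\EE(x^+)$ is the sum of the elements spelt by $Z(\Gamma)$ over all graphs with one edge. Sorting these by their contractions gives
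\begin{equation} \label{eqn_master}
\EE(x^+)_\tau=\sum_{\text{expansions $\Gamma$ of $\tau$}}Z(\Gamma).
\end{equation}

\subsection{Marked graphs}

\begin{defi}
A \emph{marked graph} is an uncoloured graph of type $(g,m)$ with at least one edge, whose boundary components are numbered $1,\ldots,m$ and carry at most one leg each. The leg on the $j$th component is called the $j$th \emph{mark}. The graph is \emph{admissible} if every disc has at least three flags, marks included. We take marked graphs with ordered edges, and a permutation of the edges acts by its sign.
\end{defi}

\begin{lemma} \label{lem_finite}
An admissible graph has at most $6g-6+4m$ edges, and its vertices have order at most $n$.
\end{lemma}

\begin{proof}
Suppose there are $p$ edges and $q$ discs. Computing the Euler characteristic gives
\[ 2g+m-2=p+\sum_v(2g_v+m_v-2)\geq p-q. \]
As $3q\leq 2p+m$, the first claim follows. The same equality shows that $n+1$ is the first Betti number of the graph plus the sum of the orders of its vertices. If one vertex had order $n+1$, the graph would be a tree whose other vertices are discs. One of these discs would meet only one edge, so it would carry two marks on the same boundary component.
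\end{proof}

We define three operations on admissible graphs.
\begin{enumerate}
\item $\partial\Gamma$ is the sum of the admissible expansions of $\Gamma$, with the new edge placed first.
\item If the $j$th component is unmarked, then $N_j\Gamma=\sum_s\Gamma[s]$. Here $s$ runs over the corners of that component, and $\Gamma[s]$ has a mark inserted at $s$.
\item If the $j$th component is marked, then $\iota_j\Gamma=0$ unless the mark lies on a trivalent disc. In that case the boundary reaches the disc along an edge $e_-$, passes the mark and leaves along an edge $e_+$. Reorder the edges so that $e_-$ is first. Then erase the disc and its mark, and merge the two edges into one, which takes the place of $e_+$.
\end{enumerate}
The case $e_-=e_+$ occurs only for a single disc with a loop, which has type $(0,2)$. We never apply $\iota_j$ to this graph.

Let $\sigma$ be a side on an unmarked component $j$ of $\Gamma$. Let $\Gamma[\sigma]$ be obtained by subdividing the edge by a trivalent disc with a mark on that side, with the sign fixed by $\iota_j\Gamma[\sigma]=\Gamma$. If $s$ is a corner, preceded by the side $s^-$ and followed by the side $s^+$, then
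\begin{equation} \label{eqn_slide}
\partial(\Gamma[s])=\Gamma[s^+]-\Gamma[s^-]+(\text{graphs whose $j$th mark is not on a trivalent disc}).
\end{equation}
Indeed, the mark reaches a trivalent disc only by being split off together with the next flag or the previous one. The new edge is $e_-$ in the first case and $e_+$ in the second, which accounts for the signs. If $s$ is a circle with no flags, the first two terms are absent.

\begin{lemma} \label{lem_relations}
Let $n\geq 1$. Whenever the composites are defined, and for $j\neq k$,
\begin{gather*}
\partial^2=0, \qquad \partial N_j=N_j\partial, \qquad \partial\iota_j=-\iota_j\partial, \qquad \iota_jN_j=0, \\
N_jN_k=N_kN_j, \qquad \iota_jN_k=N_k\iota_j, \qquad \iota_j\iota_k=-\iota_k\iota_j.
\end{gather*}
\end{lemma}

\begin{proof}
Contraction preserves admissibility, so the terms of $\partial^2$ cancel in pairs on exchanging the two new edges. Sum \eqref{eqn_slide} over $s$. The displayed terms telescope, and the others are the admissible expansions of $\Gamma$ with a mark added at a corner. Thus $\partial N_j=N_j\partial$.

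We have $\iota_j\Gamma[s]=0$, so $\iota_jN_j=0$, and by \eqref{eqn_slide} also $\iota_j\partial(\Gamma[s])=0$. A trivalent disc has no admissible expansion, so the admissible expansions of $\Gamma[\sigma]$ correspond to those of $\Gamma$. Moving $e_-$ past the new edge gives a sign. As every graph with a $j$th mark is of the form $\pm\Gamma[s]$ or $\pm\Gamma[\sigma]$, we get $\partial\iota_j=-\iota_j\partial$.

It is clear that $N_j$ and $N_k$ commute. The corners of $\Gamma[\sigma]$ on the $k$th component are those of $\Gamma$, with possibly one more at the new disc. The term with a mark at that corner is killed by $\iota_j$, so $\iota_jN_k=N_k\iota_j$. Finally, view an ordering as a top exterior product of the edges. Then $\iota_j$ sends $(e_--e_+)\wedge\lambda$ to the image of $\lambda$ modulo $e_--e_+$, and two such operations anticommute.
\end{proof}

\begin{defi}
A \emph{dressing} of a marked graph $\Gamma$ is obtained by inserting any number of further legs, called \emph{free}, into its corners and then choosing a colouring. For each dressing $\tilde\Gamma$, read $Z(\tilde\Gamma)$ along the $m$ boundary components, underline the letters at the marks, and apply $\pi$ to each word. The sum over all dressings is denoted by $\Phi(\Gamma)$. It lies in an $m$-fold tensor product whose $j$th factor is $C$ if there is a $j$th mark and $\cc$ otherwise.
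\end{defi}

On such a tensor product $Q$ denotes the total differential, and $N_j$ and $\iota_j$ denote $N$ and $\iota$ acting on the $j$th factor.

\begin{prop} \label{prop_eval}
On admissible graphs,
\[ \Phi N_j=N_j\Phi, \qquad \Phi\iota_j=\iota_j\Phi, \qquad \Phi\partial=-Q\Phi. \]
\end{prop}

\begin{proof}
By \eqref{eqn_unit}, the letters $\eps_X$ occur in $x^+_v$ only when $v$ is a trivalent disc. In a dressing of an admissible graph such a disc has no free legs. So the free legs carry letters of $U'$ even before $\pi$ is applied, as does a mark inserted by $N_j$. The first identity follows, since underlining a letter amounts to declaring a free leg to be a mark.

For the same reason, applying $\ev$ at the $j$th mark kills a dressing unless that mark lies on a trivalent disc with no free legs. In that case list the flags of the disc starting at the mark, so that the second belongs to $e_+$ and the third to $e_-$. Let $R$ be the tensor product over the other vertices, and let $\omega'$ be the product of the contractions other than $\omega_{e_-}$. Then
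\[ \ev\,\omega_{e_-}\omega'(h^+_3\otimes R)=-\omega'\omega_{e_-}\ev(h^+_3\otimes R)=-\omega'\omega_{e_-}(w\otimes R)=\omega'R \]
by \eqref{eqn_unit} and \eqref{eqn_snake}. This is the second identity.

For the third, we first claim that the sum of $\Phi(\Gamma')$ over all expansions $\Gamma'$ of $\Gamma$, admissible or not, is zero. A dressing of an expansion is the same thing as an expansion of a dressing. By \eqref{eqn_master}, the sum is therefore obtained, up to sign, by replacing one tensor $x^+_v$ at a time by $\EE(x^+)_v$ in the formula for $\Phi(\Gamma)$. Each $v$ has order at most $n$ by Lemma \ref{lem_finite}. In Case II this proves the claim. In Case I, words in $U$ have zero bracket with $(\eps w)$, and
\[ \EE(x^+)=\EE(x)+\Delta(\eps w)-(\eps\eps w). \]
In orders at most $n$ the first two terms contain an empty word. This gives an empty boundary component, which $\pi$ kills. In the last term a letter $\eps$ is killed by $\omega$ if it lies on an edge and by $\pi$ if it lies on a free leg. The two letters $\eps$ cannot both lie on marks, as they are adjacent. This proves the claim.

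An inadmissible expansion splits off a disc carrying at most one old flag. If it carries none, it is attached at a corner, and these terms together apply $\{h^+,-\}$ to the letters on the free legs. If it carries a mark, the term applies $\{h^+,-\}$ to that underlined letter. As the new edge comes first, these two kinds of term add up to $Q\Phi(\Gamma)$. If the disc carries half of an old edge, the expansion subdivides that edge. The two halves of the edge give the same graph with two edges transposed, so these terms cancel. Hence $\Phi(\partial\Gamma)+Q\Phi(\Gamma)=0$.
\end{proof}

\subsection{The graph complex}

From now until the end of this section, $n\geq 1$. Let
\[ \PP=\cc\oplus C^{(1)}\oplus C^{(2)}\oplus\cdots, \]
where each $C^{(i)}$ is a copy of $C$. Give it the differential $Q+\rho$, where $\rho$ is zero on $\cc$, is $\iota\colon C^{(1)}\to\cc$, and is $N\iota\colon C^{(i)}\to C^{(i-1)}$ for $i>1$. Let $\PP_r$ be the subcomplex which stops at $C^{(r)}$.

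Likewise, let $\GG$ be spanned by pairs consisting of a multi-index $(i_1,\ldots,i_m)$ of nonnegative integers and an admissible graph which has a $j$th mark exactly when $i_j>0$. Let $\rho_j$ lower $i_j$ by one and act on the graph by $0$, $\iota_j$ or $N_j\iota_j$, according as $i_j=0$, $i_j=1$ or $i_j>1$. By Lemma \ref{lem_relations},
\[ D=-\partial+\rho_1+\cdots+\rho_m \]
is a differential. By Proposition \ref{prop_eval}, $\Phi\colon\GG\to\bigcup_r\PP_r^{\otimes m}$ is a chain map. We give a generator with $p$ edges the degree $p-2\sum_ji_j$, so that $D$ has degree one.

\begin{theorem} \label{thm_acyclic}
The complex $\GG$ is acyclic.
\end{theorem}

\begin{proof}
Let $I(\Gamma)$ be the set of boundary components containing at least one side. It is nonempty because $\Gamma$ has an edge. The $\rho_j$ preserve it, and $\partial$ can only enlarge it. Using the resulting finite filtration, we may pass to the subquotient with $I(\Gamma)$ equal to a fixed set $I$. Choose $j\in I$.

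Next filter by $\sum_{k\neq j}i_k$. This filtration is increasing, exhaustive and bounded below, so we may replace $D$ by $-\partial+\rho_j$.

Each generator is now of the form $\Gamma$, $\Gamma[s]$ or $\Gamma[\sigma]$, where $\Gamma$ is admissible and has no $j$th mark. Filter by the number of edges of $\Gamma$, which is bounded by Lemma \ref{lem_finite}. The map $\rho_j$ preserves $\Gamma$. Every term of $\partial$ adds an edge to $\Gamma$, except for the two terms displayed in \eqref{eqn_slide}. So the associated graded complex is a direct sum, over $\Gamma$ and the other indices, of the coinvariants under $\operatorname{Aut}\Gamma$ of
\[ \cdots\longrightarrow\gf^{\text{corners}}\longrightarrow\gf^{\text{sides}}\longrightarrow\gf^{\text{corners}}\longrightarrow\gf^{\text{sides}}\longrightarrow\gf\longrightarrow 0, \]
twisted by the sign character on the edges. The corners and sides are those of the $j$th component. A corner $s$ maps to $s^--s^+$. A side maps to the sum of all the corners, or to $1$ at the last step. Since $j\in I$, the corners and sides alternate around a polygon with at least one side, so this complex is exact. Coinvariants of a finite group preserve exactness.
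\end{proof}

\section{Obstruction theory} \label{sec_obs}

In this section we apply the graph complex to the obstructions of Definition \ref{def_partial}. We begin with those after the first.

\begin{theorem} \label{thm_torsion}
Let $x$ be a partial solution of order $n\geq 1$. Let $2g+m-1=n+1$ and $r=3g-3+2m$.
\begin{enumerate}
\item In Case I, $(S^r)^{\otimes m}[o_{g,m}]=0$ in $HC^\bullet(A)^{\otimes m}$.
\item In either case, if $S$ is injective then $[o_{g,m}]=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\kappa\in\GG$ be the sum of all admissible graphs with one edge and no marks. It is the sum of the admissible expansions of the corolla of type $(g,m)$ with no flags, so the argument for $\partial^2=0$ shows that $\partial\kappa=0$. Hence $D\kappa=0$.

Since $(g,m)\neq(0,2)$, an inadmissible graph with one edge and no marks joins a univalent disc to a vertex of order $n+1$, where $x$ vanishes. So $\Phi(\kappa)$ is the sum of $\Phi$ over all graphs with one edge and no marks. By \eqref{eqn_master} it is the symmetric tensor representing $m!\,o_{g,m}$.

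By Theorem \ref{thm_acyclic}, $\kappa=D\lambda$ for some $\lambda$ of degree zero. By Lemma \ref{lem_finite}, each generator of degree zero has $2\sum_ji_j\leq 6g-6+4m=2r$. Hence $\Phi(\lambda)\in\PP_r^{\otimes m}$. Writing $\psi\colon H\to H(\PP_r)$ for the map induced by inclusion, we conclude that
\[ \psi^{\otimes m}[o_{g,m}]=0. \]

It remains to examine the kernel of $\psi$. A class in it has the form $[\iota c_1]$, where $Qc_i+N\iota c_{i+1}=0$ for $1\leq i\leq r$ and $c_{r+1}=0$. Each $\iota c_i$ is a cocycle. By \eqref{eqn_S}, $S[\iota c_i]$ is the component of $-[\iota c_{i+1}]$ in $H(\cc_{\geq 1})$. In Case I this gives $S^r[\iota c_1]=0$, so $S^r$ factors through $\psi$, which proves (1). If $S$ is injective, descending induction on $i$ gives $[\iota c_i]=0$ in either case. Then $\psi$ is injective, and so is $\psi^{\otimes m}$, which proves (2).
\end{proof}

\begin{rem}
The obstructions need not vanish when $S$ has a kernel. Take one object and $h=0$, so that $Q=0$ on $\cc$ and $S=0$. Then $x=(\eta_1)(\xi_1\xi_2)$ is a partial solution of order one with $o_{1,1}=(\xi_2)\neq 0$.
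\end{rem}

We turn to the first obstruction $o_{0,2}=\Delta h$. Take $n=0$ and consider three graphs of type $(0,2)$. Let $\Gamma_0$ be a bivalent disc with a loop. Let $\Gamma_1$ be $\Gamma_0$ with a mark added on the second component. Let $\Gamma_2$ consist of two trivalent discs joined by two edges, with one mark on each component. Put
\[ \Omega=\Phi(\Gamma_0)\in\cc\otimes\cc, \qquad M=\Phi(\Gamma_2)\in C\otimes C. \]
Then $\Omega$ is the odd symmetric tensor representing $2\Delta h$. We have $\Phi(\Gamma_1)=(1\otimes N)\Omega$, because the terms \eqref{eqn_euler} are zero in Case II and are killed by $\pi$ in Case I. Also $\partial\Gamma_2=0$ and $\iota_1\Gamma_2=\pm\Gamma_1$. Proposition \ref{prop_eval} and the symmetry between the two components give
\begin{equation} \label{eqn_mukai}
QM=0, \qquad (\iota\otimes 1)M=\pm(1\otimes N)\Omega, \qquad (1\otimes\iota)M=\pm(N\otimes 1)\Omega.
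\end{equation}

For an even closed functional $z$, let $\Omega(z)\in H$ be the class of $(1\otimes z)\Omega$. It is odd, and depends only on the functional which $z$ induces on $H$. As $\Omega$ is odd and symmetric, $[\Omega]=0$ if and only if all the $\Omega(z)$ vanish.

\begin{prop} \label{prop_first}
In either case, for every even closed functional $z$ vanishing on $\cc_0$,
\begin{equation} \label{eqn_first}
S\,\Omega(z)=\pm\Omega(zS).
\end{equation}
If $S$ is injective, then $[o_{0,2}]=0$.
\end{prop}

\begin{proof}
Take $\tilde z$ and $z'$ from Lemma \ref{lem_S}(3), and put $c=(1\otimes\tilde z)M$. By \eqref{eqn_mukai},
\[ \iota c=\pm(1\otimes z)\Omega, \qquad Qc=\pm(1\otimes\tilde zQ)M=\pm(1\otimes z'\iota)M=\pm N(1\otimes z')\Omega. \]
The element $(1\otimes z')\Omega$ is odd, so it lies in $\cc_{\geq 1}$. Thus \eqref{eqn_first} follows from \eqref{eqn_S}.

If $S\colon H\to H(\cc_{\geq 1})$ is injective, its transpose is onto. So every even functional on $H$ is $zS$ for some $z$ as above. The space $L$ of all classes $\Omega(z)$ therefore satisfies $L\subset SL$. By Lemma \ref{lem_S}(2), $L\subset\bigcap_kH_{\geq k}=0$.
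\end{proof}

\begin{theorem} \label{thm_exist}
Let $A$ be a cyclic $\ai$-algebra, or a cyclic $\ai$-category with finitely many objects.
\begin{enumerate}
\item If $S$ is injective on $HC^\bullet(A)$, then $A$ extends in $\Lambda_\gamma$. Moreover, every solution up to a finite order extends to a full solution. This applies to every strictly unital $A$ with the degeneration property.
\item If $A$ is strictly unital, has the degeneration property and has $\ch(X)=0$ for all $X$, then $A$ extends in $\Lambda_{\gamma,\nu}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Use Case I for (1) and Case II for (2). By hypothesis, or by Proposition \ref{prop_criterion}, $S$ is injective. By Proposition \ref{prop_first} and Theorem \ref{thm_torsion}, every partial solution of order $n\geq 0$ extends to order $n+1$. The successive extensions converge to a solution.
\end{proof}

Following \cite[\S 5]{ham}, two extensions of $A$ are \emph{equivalent} if they are related by
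\begin{equation} \label{eqn_gauge}
x\mapsto x+\sum_{k\geq 0}\frac{(\ad y)^k}{(k+1)!}\big(dy+\{x,y\}\big)
\end{equation}
for an odd element $y$ of positive order.

\begin{theorem} \label{thm_classify}
If $S$ is injective on $HC^\bullet(A)$, then the equivalence classes of extensions of $A$ in $\Lambda_\gamma$ are parameterised, bijectively and order by order, by the even part of
\[ \prod_{m\geq 1,\ 2g+m\geq 2}\gamma^g\Sym^mHC^\bullet(A). \]
\end{theorem}

\begin{proof}
Choose an extension to the next order of every partial solution, and a representative of every even cohomology class. Given classes $\alpha_1,\alpha_2,\ldots$ of orders $1,2,\ldots$, build a solution by taking the chosen extension at each step and adding the representative of the next class. An element $y$ of order $n+1$ acts trivially in lower orders and adds $Qy$ in order $n+1$. So a convergent sequence of equivalences brings any solution to this form.

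Suppose that $y$ carries one such solution $x$ to another, $x'$, and that their parameters agree up to order $n$. The operator $\sum_k(\ad y)^k/(k+1)!$ differs from the identity by terms which raise the order. By \eqref{eqn_gauge}, $dy+\{x,y\}$ therefore vanishes up to order $n$, and its part of order $n+1$ represents $\alpha'_{n+1}-\alpha_{n+1}$. For $n=0$ this part is $Q$ applied to the part of $y$ of order one, so it is exact. For $n\geq 1$, adjoin an odd scalar $\theta$. Since
\[ \EE(x+\theta y)=-\theta\big(dy+\{x,y\}\big), \]
the truncation of $x+\theta y$ is a partial solution of order $n$ over $\gf[\theta]$, with obstruction class $-\theta(\alpha'_{n+1}-\alpha_{n+1})$. The proof of Theorem \ref{thm_torsion} applies unchanged over $\gf[\theta]$, since the vertex tensors are still even and those of the discs have not changed. Hence $\alpha'_{n+1}=\alpha_{n+1}$, and by induction all the parameters agree.
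\end{proof}

\section{Smooth algebras} \label{sec_smooth}

In this section we prove the converse of Theorem \ref{thm_exist}. Let $A$ be a strictly unital cyclic $\ai$-algebra, and write $\ch(A)$ for the class of its unit. Recall that $A$ is \emph{smooth} if it is perfect as a bimodule over itself.

Let $C^{\mathrm{full}}$ be the complex of all cyclic words in $U$ with one underlined letter. It is dual to the unnormalised Hochschild complex. The inclusion $C\to C^{\mathrm{full}}$ in Case II, and the map $C\to C^{\mathrm{full}}$ which kills $\underline{\eps}$ in Case I, are the standard quasi-isomorphisms for a unital algebra. Both send $M$ to the same tensor. Its value on chains $a_0[a_1|\cdots]$ and $b_0[b_1|\cdots]$ is the sum, with Koszul signs, of the supertraces of the maps
\[ c\mapsto\mu\big(a_i,\ldots,a_0,\ldots,\mu(a_j,\ldots,c,b_k,\ldots,b_0,\ldots),b_l,\ldots\big), \]
where $\mu$ denotes the $\ai$-operations and both cyclic orders are preserved. Up to sign conventions, this is the formula for the Mukai pairing in \cite[Proposition 5.22]{sheridan}. We use the following theorem of Shklyarov \cite{shklyarov}, in the form \cite[Proposition 5.24]{sheridan}: for a smooth and proper $\ai$-algebra, the Mukai pairing on the finite-dimensional space $HH_\bullet(A)$ is nondegenerate. Thus, if $A$ is smooth, $[M]\in H(C)\otimes H(C)$ is nondegenerate in both cases.

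\begin{lemma} \label{lem_odd}
In Case II the map $\phi\colon H(\cc)\to H(\hh)$ is injective on odd classes.
\end{lemma}

\begin{proof}
It suffices to show that $H(\hh/\cc)$ is purely odd. Filter by weight. By \eqref{eqn_Q}, the graded piece of $\hh$ of weight $k\geq 1$ is the complex of cyclic coinvariants of $(U'\otimes\gf[[\eps]])^{\otimes k}$. The differential on $\gf[[\eps]]$ sends $\eps^{i}$ to $-\eps^{i+1}$ for odd $i$ and to zero for even $i$. Its cohomology is spanned by $1$, so the part of $\hh/\cc$ of positive weight is acyclic. The part of weight zero is spanned by the words $(\eps^i)$ with $i$ odd, since the positive even powers vanish as cyclic words.
\end{proof}

\begin{theorem} \label{thm_smooth}
Let $A$ be a smooth, strictly unital cyclic $\ai$-algebra.
\begin{enumerate}
\item The following are equivalent: $A$ extends in $\Lambda_\gamma$; the first obstruction $[\Delta h]$ vanishes in $\Lambda_\gamma$; $A$ has the degeneration property.
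\item The following are equivalent: $A$ extends in $\Lambda_{\gamma,\nu}$; the first obstruction $[\Delta h]$ vanishes in $\Lambda_{\gamma,\nu}$; $A$ has the degeneration property and $\ch(A)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
In each part the first condition implies the second, and the third implies the first by Theorem \ref{thm_exist}. Assume the second. By Lemma \ref{lem_S}(1) and Proposition \ref{prop_criterion}, we must show that $\iota$ is zero on cohomology, in Case I for (1) and in Case II for (2). It suffices to show that $[\Omega]=0$ in $H\otimes H$, for then $(\iota\otimes 1)[M]=0$ by \eqref{eqn_mukai}, and $[M]$ is nondegenerate. In (1) this is the hypothesis.

In (2) the hypothesis says only that $\Omega$ is exact in $\hh\otimes\hh$; the even summand spanned by $\nu\otimes\nu$ plays no role. Reading \eqref{eqn_mukai} in $\hh\otimes C^{\mathrm{full}}$ gives $(\phi\iota\otimes 1)[M]=0$, so $\phi\iota=0$ on $H(C)$. By Lemmas \ref{lem_odd} and \ref{lem_S}(1), $S$ is injective on the odd part of $H$.

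We now prove that $\Omega(z)=0$ for all even closed $z$, by induction on the height. This is clear for height zero. Let $z_X$ be the coefficient of $\nu$. It extends to a closed functional on $\hh$, so $\phi\Omega(z_X)=0$, and $\Omega(z_X)=0$ by Lemma \ref{lem_odd}. Subtracting a multiple of $z_X$, we may assume that $z$ vanishes on $\cc_0$. Then $S\,\Omega(z)=\pm\Omega(zS)=0$ by \eqref{eqn_first} and induction. Since $\Omega(z)$ is odd, it is zero. Hence $[\Omega]=0$.
\end{proof}

Kaledin \cite{kaledin} proved that every smooth and proper $\mathbb{Z}$-graded algebra in characteristic zero has the degeneration property. This gives the following.

\begin{cor}
Let $A$ be a smooth, strictly unital, $\mathbb{Z}$-graded cyclic $\ai$-algebra whose inner product has odd degree. Then $A$ extends in $\Lambda_\gamma$. It extends to a quantum $\ai$-algebra if and only if $\ch(A)=0$. \qed
\end{cor}

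\begin{rem}
For $\mathbb{Z}/2\mathbb{Z}$-graded smooth and proper algebras, degeneration was conjectured by Kontsevich and Soibelman \cite{ks}. We do not prove this. Theorem \ref{thm_smooth}(1) shows that, for the algebras considered there, it is equivalent to the solvability of the master equation in $\Lambda_\gamma$.
\end{rem}

\section{Examples} \label{sec_examples}

The endomorphism algebra of an object in a Calabi--Yau category need not be smooth, nor have the degeneration property. In this section we extend such algebras by restricting a solution from a larger category.

\begin{cor} \label{cor_objects}
Let $\mathcal{C}$ be a strictly unital cyclic $\ai$-category, with any set of objects, finite-dimensional morphism spaces and an odd inner product. Suppose that $\mathcal{C}$ has the degeneration property and is split-generated by finitely many objects; the latter holds if $\mathcal{C}$ is smooth. Let $A$ be the endomorphism algebra of an object $X$. Then $A$ extends in $\Lambda_\gamma$. If $\ch(X)=0$ in $HC^-_\bullet(\mathcal{C})$, then $A$ extends in $\Lambda_{\gamma,\nu}$.
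\end{cor}

\begin{proof}
Adjoin finite direct sums and shifts to $\mathcal{C}$, extending the inner product by the supertrace. Let $G$ be the sum of the generators, and let $A'$ be the full subcategory on $X$ and $Y=G\oplus\Pi G$. Hochschild and negative cyclic homology are Morita invariant \cite{sheridan}, so $A'$ has the degeneration property and $HC^-_\bullet(A')\cong HC^-_\bullet(\mathcal{C})$. Also $\ch(Y)=\ch(G)-\ch(G)=0$. Theorem \ref{thm_exist} therefore gives an extension of $A'$ of the required kind.

Now send to zero every product containing a word that passes through $Y$, including the word $\nu_Y$. Contracting two letters does not change the set of objects through which a product of words passes. So this is a map of differential graded Lie algebras, and it takes an extension of $A'$ to an extension of $A$.
\end{proof}

By \cite[Theorem 3.3 and diagram (4.2)]{ham}, the exponential of an extension of $A$ in $\Lambda_\gamma$ defines homology classes on the one-point compactifications of $\mathcal{K}\overline{\mathcal{M}}_{g,n}\times\Delta^\circ_{n-1}$, which map to Kontsevich's classes of $A$. Here $\mathcal{K}\overline{\mathcal{M}}_{g,n}$ is Kontsevich's compactification, $\Delta^\circ_{n-1}$ is the open simplex, and the marked points are unlabelled.

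\begin{cor}
Kontsevich's classes lift to this compactification for every cyclic $\ai$-algebra with an odd inner product on whose cyclic cohomology $S$ is injective, and for every algebra $A$ as in Corollary \ref{cor_objects}. \qed
\end{cor}

For a geometric example, take a smooth complex projective variety of odd dimension $k$ with trivial canonical bundle. Its category of perfect complexes is smooth, proper and $\mathbb{Z}$-graded, so it has the degeneration property. Let $E$ be a nonzero perfect complex. As $k$ is odd, the full subcategory on $E$ and a generator has a minimal, strictly unital cyclic model, by the unital Darboux theorem of Amorim and Tu \cite{at}. With the resulting structure, $A=\mathrm{Ext}^\bullet(E,E)$ always extends in $\Lambda_\gamma$, and it extends to a quantum $\ai$-algebra when $\ch(E)=0$.

If $E$ is itself a generator, this last condition is necessary by Theorem \ref{thm_smooth}. Thus a generator $E$ of nonzero rank gives an algebra with no quantum $\ai$-structure, whereas the algebra of $E\oplus E[1]$ has one. For a generator, $HH_0(A)$ and $HH_k(A)$ are both nonzero, and $HC^\bullet(A)$ surjects onto the dual of $HH_\bullet(A)$. So $HC^\bullet(A)$ is nonzero in both parities, and the criterion of \cite[Corollary 5.3]{ham} applies to none of these algebras.

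\end{document}
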